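# Monotonicity of clonal expansion in lymphocyte networks with a non-integer ratio of noise levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lymphocyte network model of Mozeika and Coolen, in which slow B-clones and fast T-clones are coupled to different heat baths. When the ratio $n$ of the two temperatures is an integer, the Griffiths inequalities imply that the immune response grows with antigen on every network. The non-integer case was left open. We show that for every non-integer $n$ the Griffiths inequalities are false, but that the monotonicity survives above explicit thresholds, for general single-clone potentials and for all positive moments of the B-clone sizes. If the signal received by a B-clone cannot be negative, it holds on every network for $n\ge 1/2$. For symmetric helper/regulator variables it holds on every tree for $n\ge1$, and on every network with at most $L$ B-clones per T-clone for $n\geq\max(1,\lfloor L/2\rfloor)$. The thresholds $1/2$ and $1$ are sharp. As an application we show that a single critical antigen level separates tolerance from response, and we bound it from both sides.

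## 1. Introduction

The adaptive immune system responds to a pathogen by expanding those clones of B cells that recognise its antigen (Ag). Expansion usually requires a second signal, which is supplied by helper T cells and opposed by regulator T cells. The B cells in turn present Ag to the T cells, so each population drives the other [1]. A basic property of this loop is its dose dependence: more Ag produces more helper cells and larger B-clones [2].

Statistical physics describes such systems as networks of interacting clones. Early models dealt with networks of antibodies [3]. Bipartite networks of B- and T-clones were introduced in [4] and studied at finite connectivity in [5], with both populations at the same temperature. Mozeika and Coolen [6] gave the two populations different temperatures and widely separated timescales. When the T-clones are fast, their partition function enters the stationary state raised to a power $n$, the ratio of the temperatures. This is an instance of partial annealing [7, 8].

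The topology-independent result of [6] is that, for binary T-clones and **integer** $n$, the fraction of helper cells and the average B-clone size are non-decreasing functions of Ag. The proof maps $n$ replicas onto an Ising ferromagnet and applies the Griffiths–Kelly–Sherman (GKS) inequalities [9]. A ratio of temperatures has no reason to be an integer, and the extension to real $n$ is stated in [6] as an unsolved problem. Real $n$ has recently been treated without analytic continuation for the fully connected Hopfield model, under a replica-symmetry assumption [10]. We know of no topology-independent result at non-integer $n$.

In this paper we prove such results. Writing $L$ for the largest number of B-clones linked to one T-clone, they are as follows.

| T-clone variables | Networks | Response is monotone for | Counterexamples for |
|---|---|---|---|
| non-negative, e.g. $\{0,1\}$ | all | $n\ge 1/2$ | every $n<1/2$ |
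| symmetric, e.g. $\{-1,1\}$ | all trees, and all networks with $L\le3$ | $n\ge1$ | every $n<1$ |
| symmetric | all with $L\geq 4$ | $n\ge\lfloor L/2\rfloor$, and integer $n$ | every $n<1$ |

The statements hold on finite networks with arbitrary non-negative couplings, and the T-clones need not be binary. They cannot be obtained from a ferromagnetic representation, because the first GKS inequality fails for every non-integer $n$.

The proof for symmetric variables uses four known tools: Ginibre's duplication of variables [11], the Fortuin–Kasteleyn–Ginibre (FKG) inequality [12], the backbone expansion of Aizenman [13], and a differential version of the FitzGerald–Horn theorem on fractional powers of positive matrices [14]. Duplication and FKG have also been combined recently, through a maximum principle, for pair ferromagnets [15]. The new step here is to expand only the differences of the two copies, and only along one trail, while the sums are left to FKG. This requires positivity of a bounded number of derivatives, which a non-integer power can provide.

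## 2. Dynamics

We use the model of [6]. A bipartite graph links $M$ B-clones, with sizes $c_\mu=e^{b_\mu}$, to $N$ T-clones, with states $\sigma_i$. The neighbours of $\mu$ and $i$ form the sets $\partial\mu$ and $\partial i$. Both populations follow Langevin dynamics with the energy

$$
\mathcal H=-\sum_\mu b_\mu J_\mu\Big(\sum_{i\in\partial\mu}\xi_i^\mu\sigma_i+\theta_\mu\Big)+\frac\rho2\sum_\mu b_\mu^2+\sum_iV_i(\sigma_i). \tag{1}
$$

The B-clones are at inverse temperature $\tilde\beta$ and the T-clones at inverse temperature $\beta$. Here $\xi_i^\mu\ge0$ is a cytokine efficacy, $\theta_\mu$ describes T-independent activation, and $\rho>0$ is the apoptosis parameter. The coupling $J_\mu$ is a non-decreasing function of the Ag concentrations. We take $J_\mu>0$; the case $J_\mu=0$ follows by continuity.

The potential enters through the probability measure $\mathrm D_i\sigma\propto e^{-\beta V_i(\sigma)}\mathrm d\sigma$. We allow any probability measure with $\int \mathrm D_i\sigma\, e^{C\sigma^2}<\infty$ for all $C$. This includes the double wells of [6] and their binary limits. Define

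$$
z_i(h)=\int \mathrm D_i\sigma\,e^{h\sigma},\qquad \psi_i=z_i'/z_i . \tag{2}
$$

The function $\psi_i$ is non-decreasing, since $\psi_i'$ is a variance. Every derivative of $z_i^n$ is $O(e^{\epsilon h^2})$ for all $\epsilon>0$. This justifies the exchanges of derivatives and Gaussian integrals made below.

### 2.1. Fast equilibration of T-clones

When the T-clones are fast, the stationary distribution of the B-clones is [6]

$$
P(\mathbf b)\propto \exp\Big[-\frac{\rho\tilde\beta}2\sum_\mu\Big(b_\mu-\frac{J_\mu\theta_\mu}\rho\Big)^2\Big]\prod_i z_i^n\Big(\beta\sum_{\mu\in\partial i}J_\mu\xi_i^\mu b_\mu\Big),\qquad n=\frac{\tilde\beta}\beta . \tag{3}
$$

Given $\mathbf b$, the T-clones are independent, each in equilibrium with its own field. We take this state as our starting point.

Put $x_\mu=\beta J_\mu b_\mu$ and $t_\mu=\beta J_\mu^2/\rho$. Let $\mathbb E$ denote the average over independent Gaussian variables $x_\mu$ with means $t_\mu\theta_\mu$ and variances $t_\mu/n$. We add auxiliary fields $\eta_i$ and write

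$$
h_i=\eta_i+\sum_{\mu\in\partial i}\xi_i^\mu x_\mu,\qquad 
W=\mathbb E\prod_i z_i^n(h_i),\qquad 
\langle f\rangle=\frac1W\,\mathbb E\Big[f\prod_i z_i^n(h_i)\Big]. \tag{4}
$$

The state (3) corresponds to $\boldsymbol\eta=0$. The mean state of T-clone $i$ is

$$
m_i=\langle\psi_i(h_i)\rangle=\frac1n\frac{\partial\log W}{\partial\eta_i}. \tag{5}
$$

For Ising variables, $(1+m_i)/2$ is the probability that the clone is a helper.

### 2.2. Moments of the B-clone sizes

Multiplying the Gaussian in (3) by $e^{\sum_\mu\lambda_\mu b_\mu}$ shifts the mean of $b_\mu$ by $\lambda_\mu/\rho\tilde\beta$. This is equivalent to switching on the fields $\eta_i^\lambda=\sum_{\mu\in\partial i}\xi_i^\mu\lambda_\mu J_\mu/n\rho$. Integrating (5) along the segment from $0$ to $\boldsymbol\eta^\lambda$ gives, for the state (3),

$$
\log\Big\langle\prod_\mu c_\mu^{\lambda_\mu}\Big\rangle=\sum_\mu\bigg\{\frac{\lambda_\mu^2}{2\rho\tilde\beta}+\frac{\lambda_\mu J_\mu}\rho\int_0^1\!\mathrm ds\,\Big[\theta_\mu+\sum_{i\in\partial\mu}\xi_i^\mu\, m_i(s\boldsymbol\eta^\lambda)\Big]\bigg\}. \tag{6}
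$$

## 3. Equilibrium analysis

We call the response **monotone** if, in the state (3), every $m_i$ and every moment $\langle\prod_\mu c_\mu^{\lambda_\mu}\rangle$ with all $\lambda_\mu\geq0$ is non-decreasing in each $J_\nu$. This covers the helper fraction and the average size $\langle c\rangle=M^{-1}\sum_\mu\langle c_\mu\rangle$ considered in [6].

For every $n>0$ the distribution of $\mathbf x$ satisfies the FKG inequality, so each $m_i$ is non-decreasing in the fields $\eta_j$ and $\theta_\mu$ (Appendix A). By (6), the response is therefore monotone as soon as

$$
\theta_\mu+\sum_{i\in\partial\mu}\xi_i^\mu m_i\ge0
\qquad\text{and}\qquad
\frac{\partial m_k}{\partial t_\mu}\ge0 \tag{7}
$$

for all $\mu$, all $k$ and all $\boldsymbol\eta\ge0$. The second inequality is the difficult one.

### 3.1. Non-negative signals

**Theorem 1.** *Suppose that $\mathrm D_i\sigma$ is supported on $[\ell_i,\infty)$ and that $\theta_\mu+\sum_{i\in\partial\mu}\xi_i^\mu\ell_i\ge0$ for all $\mu$. If $n\ge1/2$, the response is monotone on every network.*

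The hypothesis says that the net signal in (1) is never negative. It holds for helper clones with $\sigma_i\in\{0,1\}$, or with continuous concentrations $\sigma_i\geq0$, whenever $\theta_\mu\ge0$. It also holds for Ising variables when $\theta_\mu\ge\sum_i\xi_i^\mu$.

*Proof.* The first inequality in (7) follows from $m_i\ge\ell_i$. For the second, let $D=\sum_{i\in\partial\mu}\xi_i^\mu\,\partial/\partial\eta_i$. The Gaussian average in (4) obeys $\partial W/\partial t_\mu=D^2W/2n+\theta_\mu DW$. Hence $\partial\log W/\partial t_\mu=\langle\Gamma\rangle$, where

$$
\Gamma=\frac12\sum_{i\in\partial\mu}(\xi_i^\mu)^2\psi_i'+\frac n2\Big(\sum_{i\in\partial\mu}\xi_i^\mu\psi_i\Big)^2+n\theta_\mu\sum_{i\in\partial\mu}\xi_i^\mu\psi_i
$$

and $\psi_i=\psi_i(h_i)$.

The functions $\psi_j,\psi_j',\psi_j''$ are the first three cumulants of $\sigma$ under the measure proportional to $e^{h_j\sigma}\mathrm D_j\sigma$. The average of $(\sigma-\ell_j)(\sigma-\psi_j)^2$ under this measure is non-negative, which gives $\psi_j''+(\psi_j-\ell_j)\psi_j'\ge0$. The hypothesis gives $\theta_\mu+\sum_i\xi_i^\mu\psi_i\ge\xi_j^\mu(\psi_j-\ell_j)$. For $j\in\partial\mu$ it follows that

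$$
\frac{\partial\Gamma}{\partial h_j}=\xi_j^\mu\Big[\frac12\xi_j^\mu\psi_j''+n\psi_j'\Big(\theta_\mu+\sum_i\xi_i^\mu\psi_i\Big)\Big]\ \ge\ \Big(n-\frac12\Big)(\xi_j^\mu)^2(\psi_j-\ell_j)\psi_j'\ \ge\ 0 .
$$

Thus $\Gamma$ is non-decreasing in every $h_j$, and hence in every $x_\nu$. By (5) and the FKG inequality,

$$
n\frac{\partial m_k}{\partial t_\mu}=\frac{\partial\langle\Gamma\rangle}{\partial\eta_k}=\Big\langle\frac{\partial\Gamma}{\partial h_k}\Big\rangle+n\,\mathrm{Cov}(\Gamma,\psi_k)\ge0.\qquad\square
$$

### 3.2. Symmetric T-clones

We now turn to the main case of [6], where a T-clone can act as a helper or as a regulator and $\theta_\mu$ may vanish. Here $\Gamma$ is not monotone and a different argument is needed.

A *trail* is a walk on the network that uses no link twice. Let $\kappa$ be the smallest positive integer such that no trail passes through any one T-clone more than $\kappa$ times. Each passage uses two links, so

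$$
\kappa\le\max\big(1,\lfloor L/2\rfloor\big),\qquad L=\max_i|\partial i| . \tag{8}
$$

On a tree $\kappa=1$, whatever the degrees. No restriction is placed on the degrees of the B-clones.

**Theorem 2.** *Suppose that every $\mathrm D_i\sigma$ is symmetric under $\sigma\to-\sigma$ and that $\theta_\mu\ge0$. If $n\ge\kappa$, or if $n$ is a positive integer, the response is monotone.*

*Proof.* Let $\boldsymbol\eta\geq 0$. Lemma 1 in Appendix A gives $m_i\ge0$, so the first inequality in (7) holds.

The Gaussian weight of $x_\mu$ is proportional to $\exp(-nx_\mu^2/2t_\mu+n\theta_\mu x_\mu)$. Therefore

$$
\frac{\partial m_k}{\partial t_\mu}=\frac n{2t_\mu^2}\,\mathrm{Cov}\big(x_\mu^2,\psi_k(h_k)\big). \tag{9}
$$

Take two independent copies $\mathbf x=\mathbf p+\mathbf q$ and $\mathbf x'=\mathbf p-\mathbf q$. Under $\mathbb E$, all the $p_\nu$ and $q_\nu$ are independent Gaussians. The $p_\nu$ have means $t_\nu\theta_\nu\geq0$ and the $q_\nu$ have mean zero. Define

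$$
u_i=\eta_i+\sum_\nu\xi_i^\nu p_\nu,\qquad v_i=\sum_\nu\xi_i^\nu q_\nu,\qquad Q_i(u,v)=\big[z_i(u+v)\,z_i(u-v)\big]^n .
$$

Since $z_i$ is even, $Q_i$ is even in each argument. We have $x_\mu^2-x_\mu'^2=4p_\mu q_\mu$ and $\partial_vQ_k=nQ_k\,[\psi_k(u+v)-\psi_k(u-v)]$. Writing the covariance (9) as half the average of a product of differences gives

$$
\frac{\partial m_k}{\partial t_\mu}=\frac{\mathbb E\,[\,p_\mu\, S(\mathbf u)\,]}{t_\mu^2W^2},\qquad 
S(\mathbf u)=\mathbb E_{\mathbf q}\Big[q_\mu\,\partial_vQ_k(u_k,v_k)\prod_{i\ne k}Q_i(u_i,v_i)\Big]. \tag{10}
$$

In Appendix C we expand $S$ along trails from $\mu$ to $k$. The result (Lemma 3) is that $S(\mathbf u)$ is a mixture, with non-negative weights independent of $\mathbf u$, of products

$$
\prod_i\partial_v^{2j_i}Q_i(u_i,y_i),\qquad 0\le j_i\le\kappa,\quad y_i\in\mathbb R . \tag{11}
$$

In Appendix B we show (Lemma 2) that each factor of (11) is a non-negative, even and log-convex function of $u_i$, provided that $n\ge j_i$ or $n$ is an integer. Lemma 1, applied to the variables $\mathbf p$ with $g=p_\mu$, then shows that every product (11) contributes a non-negative amount to (10). This proves (7). $\square$

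The integer case recovers the result of [6] and extends it to all symmetric potentials. The examples of [6] with $L=4$ are now covered for every real $n\ge2$. On finite trees, which are the systems generated by iterating the Bethe–Peierls equations of [6], the response is monotone for every $n\ge1$ and all degrees.

### 3.3. Behaviour below the thresholds

The next result shows that conditions on $n$ are necessary. All the examples have one T-clone and $\xi_i^\mu=1$. They are analysed in Appendix D.

**Theorem 3.**

*(a) Let $\sigma\in\{-1,1\}$ and $0<n<1$, and take two B-clones with $\theta_1\ge0$ and $\theta_2=0$. Then $\langle c_1\rangle$ is strictly decreasing in $J_2$, and so is $m$ if $\theta_1>0$. For $\theta_1=0$ and suitable $J_1$ and $\beta$, even the network average $\langle c\rangle$ decreases with $J_2$ at small $J_2$.*

*(b) Let $\sigma\in\{0,1\}$ and $0<n<1/2$. There are parameters with $\theta_1>0=\theta_2$ for which $m$ and $\langle c_1\rangle$ decrease with $J_2$.*

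*(c) Let $\sigma\in\{-1,1\}$ and let $n>0$ be any non-integer. There are an integer $r$ and a network with $2r$ B-clones and $\theta_\mu=0$ for which $\langle b_1b_2\cdots b_{2r}\rangle<0$.*

By (a) and (b), the threshold $1/2$ in Theorem 1 is optimal. So is the threshold $1$ in Theorem 2 for trees and for $L\le3$. Part (c) is a violation of the first GKS inequality. It shows that at non-integer $n$ the $b_\mu$ are not, in general, spins of any ferromagnet that obeys the GKS inequalities.

### 3.4. Phase diagram

Consider Ising T-clones on a sequence of networks with $N\to\infty$, $1\le|\partial\mu|\le K$ and $|\partial i|\le L$. Take $J_\mu=J$, $\xi_i^\mu=1$, $\theta_\mu=\theta$ and $t=\beta J^2/\rho$. Define

$$
m_*(t)=\lim_{\theta\downarrow0}\,\liminf_{N\to\infty}\frac1N\sum_im_i,\qquad t_c(n)=\inf\{t:\ m_*(t)>0\}.
$$

As in [6], $m_*=0$ is the low-dose tolerance phase and $m_*>0$ is the phase of vigorous response.

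**Theorem 4.** *If $n\ge\kappa$ for all networks in the sequence, then $m_*$ is non-decreasing, so the tolerant phase is a single interval with endpoint $t_c(n)$. Moreover, for every real $n\geq 1$ and every integer $1\le n_0\le n$,*

$$
\frac1{KL}\le t_c(n)\le\frac n{n_0}\,t_c(n_0). \tag{12}
$$

The first statement follows from Theorem 2. The bounds do not require $n\geq\kappa$ and are derived in Appendix E. The lower bound is the critical point found in [6] on regular networks in the limit of noiseless B-clones. The upper bound shows that any topology that orders at $n=1$ also orders at every real $n\ge1$.

## 4. Discussion

We have extended the topology-independent analysis of [6] from integer to real ratios of the noise levels, from binary T-clones to general potentials, and from the first two moments of the B-clone sizes to all joint positive moments. For non-negative signals the answer is complete: the response is monotone on all networks exactly when $n\ge1/2$. For symmetric T-clones it is complete on trees and for $L\le3$, where the threshold is $n=1$.

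The failure below threshold has a simple interpretation. A second B-clone acts on a shared T-clone in two ways. It feeds the state of the T-clone back to it, and it transmits its own noise. For an Ising T-clone with no other partners the two effects cancel exactly at $n=1$. When the B-clones are noisier than the T-clones, the noise wins, and adding one antigen weakens the response to another. No regulatory interaction or competition for resources is needed for this suppression.

One range remains undecided: symmetric T-clones with non-integer $1<n<\kappa$, on networks with loops and $L\ge4$. There a trail can return to a T-clone more often than Lemma 2 allows. We have neither a proof nor a counterexample in this range. We have also not determined the order of the transition at non-integer $n$.

## Appendix A. Consequences of the FKG inequality

We use the FKG inequality in the following form [12]. If a smooth positive density $P$ on $\mathbb R^d$ satisfies $\partial_a\partial_b\log P\ge0$ for all $a\ne b$, then any two square-integrable non-decreasing functions have non-negative covariance.

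The condition holds for a product of one-dimensional Gaussians multiplied by log-convex functions of linear forms with non-negative coefficients. In particular it holds for (4). Consequently

$$
\frac{\partial m_i}{\partial\eta_j}=\delta_{ij}\langle\psi_i'\rangle+n\,\mathrm{Cov}(\psi_i,\psi_j)\ge0,\qquad \frac{\partial m_i}{\partial\theta_\mu}=n\,\mathrm{Cov}(\psi_i,x_\mu)\ge0 .
$$

**Lemma 1.** *Let $\mathbf y$ have independent Gaussian components with non-negative means. Let $Y_r$ be affine functions of $\mathbf y$ with non-negative coefficients and non-negative constant terms. Let each $f_r$ be smooth, non-negative, even and log-convex. Let $g$ be non-decreasing, with $g(\mathbf y)+g(-\mathbf y)\ge0$. Assume that all these functions are $O(e^{\epsilon|\mathbf y|^2})$ for every $\epsilon>0$. Then*

$$
\mathbb E\Big[g(\mathbf y)\prod_rf_r(Y_r)\Big]\ge0 .
$$

*Proof.* A continuous log-convex function is either identically zero or strictly positive, so we may assume $f_r>0$. Write $\mathbf y=\bar{\mathbf y}+\mathbf w$ with $\mathbf w$ centred. Then $Y_r=C_r+X_r$, where $C_r\ge0$ is a constant and $X_r$ is a linear form in $\mathbf w$ with non-negative coefficients.

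Let $\pi$ be the law of $\mathbf w$ reweighted by $\prod_rf_r(X_r)$. It is symmetric under $\mathbf w\to-\mathbf w$ and satisfies the FKG condition. By log-convexity, $R=\prod_rf_r(C_r+X_r)/f_r(X_r)$ is positive and non-decreasing in $\mathbf w$. Up to a positive factor, the average in the lemma is

$$
\pi\big[g(\bar{\mathbf y}+\mathbf w)R\big]\ge\pi\big[g(\mathbf w)R\big]\ge\pi[g]\,\pi[R]\ge0 .
$$

The last step uses the symmetry of $\pi$. $\square$

For symmetric T-clones with $\boldsymbol\eta\geq0$ and $\theta_\mu\geq0$, the choice $f_i=z_i^n$ and $g=\psi_k(h_k)$ gives $m_k\ge0$.

## Appendix B. Analysis of the function $Q(u,v)$

We drop the index $i$.

**Lemma 2.** *Let $j\ge0$ be an integer, and suppose that $n\ge j$ or that $n$ is a positive integer. For every fixed $v$, the function $f(u)=\partial_v^{2j}Q(u,v)$ is non-negative, even and log-convex.*

*Proof.* Evenness is inherited from $Q$. With $X=(u,v)$ and $\omega=(\sigma+\sigma',\sigma-\sigma')$ we have

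$$
Q(X)=\Big[\int \mathrm D\sigma\,\mathrm D\sigma'\,e^{X\cdot\omega}\Big]^n .
$$

Fix $X$, and let $\mathsf E$ be the average over $\omega$ under the probability measure proportional to $e^{X\cdot\omega}\mathrm D\sigma\,\mathrm D\sigma'$. For $y\in\mathbb R^2$ put

$$
G(y)=\mathsf E\,e^{y\cdot\omega},\qquad\phi_y(\omega)=e^{y\cdot\omega}/G(y)-1 .
$$

Then $Q(X+y+y')=Q(X)\,G^n(y+y')$ and $G(y+y')=G(y)G(y')\,\big(1+\mathsf E[\phi_y\phi_{y'}]\big)$.

Since $\phi_0=0$, the binomial series converges uniformly for $y,y'$ in a complex neighbourhood of the origin. With independent copies $\omega_1,\omega_2,\dots$ of $\omega$ it reads

$$
Q(X+y+y')=Q(X)\sum_{r\ge0}\binom nr\,\mathsf E\big[\Phi_r(y)\Phi_r(y')\big],\qquad \Phi_r(y)=G^n(y)\prod_{l=1}^r\phi_y(\omega_l).
$$

Let $P$ be a real polynomial in two variables of degree at most $j+1$. Apply $P(\nabla_y)P(\nabla_{y'})$ at $y=y'=0$. The function $\Phi_r$ vanishes to order $r$ at the origin, so the terms with $r>j+1$ drop out, and

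$$
P(\nabla)^2Q(X)=Q(X)\sum_{r=0}^{j+1}\binom nr\,\mathsf E\Big[\big(P(\nabla)\Phi_r(0)\big)^2\Big]. \tag{B.1}
$$

Under our hypothesis $\binom nr\ge0$ for all $r\le j+1$. Hence (B.1) is non-negative.

The choice $P(\nabla)=\partial_v^j$ gives $f\ge0$. The choice $P(\nabla)=(\partial_u-a)\partial_v^j$ gives $f''-2af'+a^2f\ge0$, so $e^{-au}f(u)$ is convex for every real $a$. Optimising the convexity inequality over $a$ yields

$$
f\big(su_0+(1-s)u_1\big)\le f(u_0)^sf(u_1)^{1-s},\qquad 0<s<1.\qquad\square
$$

## Appendix C. Expansion along trails

**Lemma 3.** *The function $S(\mathbf u)$ in (10) is a mixture of products (11), with non-negative weights that do not depend on $\mathbf u$.*

*Proof.* **Step 1: variables on links.** Condition on all the $|q_\nu|$. The signs of the $q_\nu$ are then independent and uniform. For each link $e=(i,\nu)$ put $a_e=\xi_i^\nu|q_\nu|\geq0$ and introduce an independent uniform sign $s_e$. An overline denotes the average over these link signs. Let $E_\alpha$ be the set of links at the node $\alpha$, and assign to the nodes the functions

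$$
F_i=Q_i\Big(u_i,\sum_{e\in E_i}a_es_e\Big)\quad(i\ne k),\qquad F_k=\partial_vQ_k\Big(u_k,\sum_{e\in E_k}a_es_e\Big),
$$

$$
F_\nu=\frac12\sum_{\varepsilon=\pm1}\prod_{e\in E_\nu}(1+\varepsilon s_e)\quad(\nu\ne\mu),\qquad F_\mu=\frac12\sum_{\varepsilon=\pm1}\varepsilon\prod_{e\in E_\mu}(1+\varepsilon s_e).
$$

The functions on the B-clones force all link signs at $\nu$ to equal one sign $\varepsilon$, which plays the role of the sign of $q_\nu$. The conditional value of $S$ is therefore $|q_\mu|\,\overline{\prod_\alpha F_\alpha}$.

Expand $F_\alpha=\sum_{H\subseteq E_\alpha}\hat F_\alpha(H)\,s^H$, where $s^H=\prod_{e\in H}s_e$. Every link belongs to exactly two nodes, so

$$
\overline{\prod_\alpha F_\alpha}=\sum_H\prod_\alpha\hat F_\alpha(H\cap E_\alpha), \tag{C.1}
$$

where $H$ runs over all sets of links. Under reversal of all signs, $F_\mu$ and $F_k$ are odd and every other $F_\alpha$ is even. Thus $H$ can contribute only if it has odd degree at $\mu$ and $k$ and even degree elsewhere. We call such a set admissible.

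**Step 2: the trail.** Fix an order on the links. Given an admissible $H$, start at $\mu$. At the current node, inspect in order the links not yet inspected from either end, until one belonging to $H$ is found, and traverse it. Stop on first reaching $k$.

The walk cannot get stuck. At a current node other than $k$, the number of links already traversed there and the degree in $H$ have opposite parities. Some link of $H$ at that node is therefore still untraversed. It is also uninspected, because every inspected link of $H$ has been traversed.

The walk thus produces a trail $\gamma$ from $\mu$ to $k$. The set $U$ of links that were inspected and rejected is determined by $\gamma$. An admissible $H$ produces $\gamma$ if and only if $\gamma\subseteq H$ and $H\cap U=\emptyset$.

Sum (C.1) over all $H$ satisfying these two conditions; the inadmissible sets add zero. This gives

$$
\overline{\prod_\alpha F_\alpha}=\sum_\gamma\overline{\prod_\alpha F_\alpha^\gamma},\qquad 
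F_\alpha^\gamma=\sum_{H'\subseteq E_\alpha\setminus(\gamma\cup U)}\hat F_\alpha\big((\gamma\cap E_\alpha)\cup H'\big)\,s^{H'}, \tag{C.2}
$$

where $\gamma$ runs over the trails that the procedure can produce. Equivalently, $F_\alpha^\gamma$ is the average of $F_\alpha\, s^{\gamma\cap E_\alpha}$ over the signs on $\gamma\cup U$.

**Step 3: the B-clones.** For $\nu\ne\mu$, the function $F_\nu$ is the sum of $s^H$ over the even subsets of $E_\nu$, and $|\gamma\cap E_\nu|$ is even. The function $F_\mu$ is the sum over the odd subsets of $E_\mu$, and $|\gamma\cap E_\mu|$ is odd. In both cases only even $H'$ occur in (C.2), each with coefficient one. Hence

$$
F_\nu^\gamma=\frac12\sum_{\varepsilon=\pm1}\ \prod_{e\in E_\nu\setminus(\gamma\cup U)}(1+\varepsilon s_e)\ge0
$$

for every B-clone $\nu$. These factors do not depend on $\mathbf u$.

**Step 4: the T-clones.** For $i\ne k$ we have $|\gamma\cap E_i|=2j_i$, where $j_i\le\kappa$ is the number of passages through $i$. For each of these links use

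$$
\frac12\sum_{s=\pm1}s\,f(y+as)=\frac a2\int_{-1}^1f'(y+aw)\,\mathrm dw .
$$

This expresses $F_i^\gamma$ as $\prod_{e\in\gamma\cap E_i}a_e$ times an average of $\partial_v^{2j_i}Q_i(u_i,y)$ over values of $y$. The law of $y$ does not depend on $\mathbf u$.

At $k$ the trail has exactly one link. The same identity expresses $F_k^\gamma$ as a non-negative mixture of the functions $\partial_v^2Q_k(u_k,y)$, so $j_k=1\le\kappa$.

Inserting Steps 3 and 4 into (C.2) and averaging over the $|q_\nu|$ proves the lemma. $\square$

## Appendix D. Analysis of a single T-clone

For two B-clones with $\theta_2=0$, the field $h$ is Gaussian under $\mathbb E$, with mean $a=t_1\theta_1+\eta$ and variance $\Delta=(t_1+t_2)/n$. Write $W=w(a,\Delta)$. The coupling $J_2$ enters only through $\Delta$. From $\partial_\Delta w=\frac12\partial_a^2w$ and (5),

$$
\frac{\partial m}{\partial\Delta}=\frac1{2n}\frac{\partial}{\partial a}\frac{\partial_a^2w}{w}. \tag{D.1}
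$$

**Proof of Theorem 3(a).** For $z=\cosh h$ we have

$$
\partial_a^2w/w=n-n(1-n)T(a),\qquad T(a)=\langle\tanh^2h\rangle .
$$

The density of $|h|$ is proportional to $\cosh(a|h|/\Delta)\,e^{-h^2/2\Delta}\cosh^nh$. Therefore, for $a>0$,

$$
T'(a)=\Delta^{-1}\,\mathrm{Cov}\big(\tanh^2|h|,\ |h|\tanh(a|h|/\Delta)\big)>0,
$$

because both functions are strictly increasing in $|h|$. By (D.1), $\partial m/\partial\Delta=-\frac12(1-n)T'(a)<0$ for all $a>0$. Equation (6) transfers this strict decrease to $\langle c_1\rangle$, also when $\theta_1=0$.

Now let $\theta_1=0$ and $\delta_\mu=J_\mu/n\rho$. Then $\langle c_\mu\rangle=e^{1/2\rho\tilde\beta}\,w(\delta_\mu,\Delta)/w(0,\Delta)$, and at $J_2=0$

$$
e^{-1/2\rho\tilde\beta}\,\frac{\partial\langle c_1+c_2\rangle}{\partial(J_2^2)}\le\frac1{2n\rho^2}-\frac{\beta(1-n)}{2\rho}\,\frac{w(\delta_1,\Delta)}{w(0,\Delta)}\,\big[T(\delta_1)-T(0)\big].
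$$

Fix $n$, $\rho$ and $t_1$, and let $J_1\to\infty$ with $\beta=\rho t_1/J_1^2$. The square bracket is positive and increasing. By Jensen's inequality $w(\delta_1,\Delta)\ge\cosh^n\delta_1$, which grows exponentially in $J_1$. The right-hand side is therefore negative for large $J_1$. $\square$

**Proof of Theorem 3(b).** For $z=(1+e^h)/2$ we have $\psi'=\psi(1-\psi)$. As $\Delta\to0$, expression (D.1) converges, locally uniformly in $a$, to

$$
\tfrac12\psi'(a)\,\big[1-2(1-n)\psi(a)\big].
$$

If $n<1/2$ this is negative for all sufficiently large $a$. Fix such a value of $t_1\theta_1$, and take $t_1$ and $t_2$ small. Then $m$ decreases with $J_2$, and by (6) so does $\langle c_1\rangle$. $\square$

**Proof of Theorem 3(c).** For non-integer $n$, the function $f(h)=\cosh^nh$ has branch points at $\pm\mathrm i\pi/2$. Its Taylor series at the origin has radius of convergence $\pi/2$. If all coefficients were non-negative, Pringsheim's theorem would make $h=\pi/2$ a singular point. But $f$ is analytic on the real axis, so $f^{(2r)}(0)<0$ for some $r\geq1$.

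Link $2r$ B-clones with $t_\mu=t$ and $\theta_\mu=0$ to the T-clone. Gaussian integration by parts gives

$$
\langle x_1\cdots x_{2r}\rangle=(t/n)^{2r}\,\mathbb E f^{(2r)}(h)/W .
$$

This is negative for small $t$, and $b_\mu$ is a positive multiple of $x_\mu$. $\square$

## Appendix E. Bounds on the critical point

**Lower bound.** The $N\times M$ incidence matrix of the network has squared operator norm at most $KL$, and $0\le\tanh'\le1$. The Hessian of minus the log-density of $\mathbf x$ is therefore at least $n(1/t-KL)$ times the identity.

For $t<1/KL$, the Brascamp–Lieb inequality [16] gives $\mathrm{Var}(f)\le\langle|\nabla f|^2\rangle/[n(1/t-KL)]$. We have $|\nabla\sum_i\tanh h_i|^2\le KLN$ and $|\nabla\sum_\mu x_\mu|^2=M\le LN$. By the Cauchy–Schwarz inequality,

$$
\frac{\partial}{\partial\theta}\,\frac1N\sum_im_i=\frac nN\,\mathrm{Cov}\Big(\sum_i\tanh h_i,\sum_\mu x_\mu\Big)\le\frac{L\sqrt K}{1/t-KL}.
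$$

Since $m_i=0$ at $\theta=0$, this gives $m_*(t)=0$.

**Upper bound.** Compare the system with parameters $(n,t,\theta)$ to the system with parameters $(n_0,\,tn_0/n,\,\theta n/n_0)$, whose quantities carry a superscript $0$. The two systems have the same Gaussian average $\mathbb E$. Use $\mathbf p+\mathbf q$ for the first and $\mathbf p-\mathbf q$ for the second, and put

$$
C_i=\cosh(u_i+v_i)\cosh(u_i-v_i)=\tfrac12(\cosh2u_i+\cosh2v_i).
$$

Since $\tanh(u_k+v_k)-\tanh(u_k-v_k)=\sinh(2v_k)/C_k$, we obtain

$$
WW^0\,(m_k-m_k^0)=\mathbb E\Big[\tanh(2v_k)\,\cosh(2v_k)\,C_k^{n_0-1}\prod_{i\ne k}C_i^{n_0}\prod_i\cosh^{n-n_0}(u_i+v_i)\Big].
$$

Expand the integer powers of the $C_i$. Each term is $g=\tanh(2v_k)$ multiplied by even log-convex functions of $u_i$, $v_i$ and $u_i+v_i$. Lemma 1, with $\mathbf y=(\mathbf p,\mathbf q)$, shows that each term is non-negative. Hence $m_k\ge m_k^0$, and $m_*(t)\ge m_*^0(tn_0/n)$. This gives the upper bound in (12). $\square$
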